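\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{mathptmx}

\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\eb{{\mathbf e}}
\def\xb{{\mathbf x}}
\def\yb{{\mathbf y}}
\def\zb{{\mathbf z}}
\def\Pc{{\mathcal P}}
\def\Qc{{\mathcal Q}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title[The $h^*$-polynomials of locally anti-blocking polytopes]
{The $h^*$-polynomials of locally anti-blocking lattice polytopes by double counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A locally anti-blocking lattice polytope in $\RR^d$ agrees on each of the $2^d$ closed orthants with an unconditional lattice polytope.
Ohsugi and Tsuchiya showed that its $h^*$-polynomial is the mean of the $h^*$-polynomials of these $2^d$ polytopes, and hence inherits $\gamma$-positivity from them.
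We prove their theorem by one double count, without inclusion--exclusion and without passing to polytopes of lower dimension.
\end{abstract}

\maketitle

\section*{Introduction}

By a \textit{lattice polytope} we mean the convex hull of finitely many points of $\ZZ^d$.
The group $E=\{-1,1\}^d$ acts on $\RR^d$ by the \textit{sign changes}
$\varepsilon\xb=(\varepsilon_1x_1,\dots,\varepsilon_dx_d)$, and its elements index the closed orthants
$\RR^d_\varepsilon=\varepsilon\RR^d_{\ge0}$.
A $d$-dimensional lattice polytope $\Qc\subset\RR^d_{\ge0}$ is \textit{anti-blocking} (see Fulkerson \cite{F}) if it contains the box $[0,y_1]\times\dots\times[0,y_d]$ for every $\yb\in\Qc$.
In this case
\[
\Qc^\pm=\bigcup_{\varepsilon\in E}\varepsilon\Qc
\]
is a lattice polytope which is \textit{unconditional}, that is, invariant under $E$.
Following Kohl, Olsen and Sanyal \cite{KOS}, we say that a $d$-dimensional lattice polytope is \textit{locally anti-blocking} if on each closed orthant it agrees with a polytope of the form $\Qc^\pm$, where $\Qc$ may depend on the orthant.

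The purpose of this paper is to give a short proof of the main theorem of Ohsugi and Tsuchiya \cite{OT}.

\begin{Theorem}[Ohsugi--Tsuchiya]
\label{main}
Suppose that $\Pc\subset\RR^d$ is a $d$-dimensional locally anti-blocking lattice polytope, and that $\Pc_\varepsilon$ $(\varepsilon\in E)$ are $d$-dimensional anti-blocking lattice polytopes with
\begin{equation}
\label{agree}
\Pc\cap\RR^d_\varepsilon=\Pc_\varepsilon^\pm\cap\RR^d_\varepsilon .
\end{equation}
Then
\begin{equation}
\label{formula}
h^*(\Pc,x)=\frac1{2^d}\sum_{\varepsilon\in E}h^*(\Pc_\varepsilon^\pm,x).
\end{equation}
If every $h^*(\Pc_\varepsilon^\pm,x)$ is $\gamma$-positive, then so is $h^*(\Pc,x)$.
\end{Theorem}

In \cite{OT}, this theorem yields the $\gamma$-positivity of the $h^*$-polynomials of twinned chain polytopes, and of symmetric edge polytopes of graphs with a vertex adjacent to all others.
(For arbitrary graphs, $\gamma$-positivity was recently disproved by Ferroni \cite{Fer}.)

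The volume version of \eqref{formula} is clear, since distinct orthants overlap in measure zero.
For lattice points the overlaps matter, and the proof in \cite{OT} corrects for them by inclusion--exclusion.
It first expands $h^*(\Qc^\pm,x)$ as an alternating sum over the $2^d$ coordinate projections of $\Qc$.
It then expands $h^*(\Pc,x)$ over the $3^d$ intersections of $\Pc$ with faces of orthants, identifies these with projections of the $\Pc_\varepsilon$, and matches the two expansions by counting multiplicities.
We know of no other proof in the literature.

Our proof needs none of these steps, because it never cuts $\Pc$ into pieces.
It rests on one observation:
\begin{quote}
\textit{every point lies in as many of the $2^d$ polytopes $\Pc_\varepsilon^\pm$ as of the $2^d$ reflected copies $\delta\Pc$, $\delta\in E$.}
\end{quote}
Points on coordinate hyperplanes require no separate treatment.
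Since each $\delta\Pc$ has the same Ehrhart polynomial as $\Pc$, the formula follows.

The ingredients are familiar, and the contribution here is only the way they are combined.
Double counting over a finite group is the device behind the orbit-counting lemma.
The description of $\Qc^\pm$ by absolute values of coordinates appears in \cite{KOS}.
The closest count that we know is the standard one which groups the lattice points of a single unconditional polytope into orbits under sign changes; see, e.g., \cite[Lemma~4.1]{DHLTW}.
Decompositions along orthants are used for Ehrhart polynomials by Chappell, Friedl and Sanyal \cite{CFS}, and for volumes by Artstein-Avidan, Sadovsky and Sanyal \cite{ASS}.

Section~\ref{sec:ehrhart} recalls the definitions and the textbook facts that we need.
Section~\ref{sec:proof} contains the double count and the proof of Theorem~\ref{main}.
No result of \cite{OT} is used.

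\section{Ehrhart theory and $\gamma$-positivity}
\label{sec:ehrhart}

For a $d$-dimensional lattice polytope $\Pc\subset\RR^d$ and an integer $m\ge1$, put $L_\Pc(m)=|m\Pc\cap\ZZ^d|$.
The \textit{$h^*$-polynomial} of $\Pc$ is defined by
\begin{equation}
\label{def}
h^*(\Pc,x)=(1-x)^{d+1}\Bigl(1+\sum_{m\ge1}L_\Pc(m)x^m\Bigr).
\end{equation}
By Ehrhart's theorem, this is a polynomial of degree at most $d$ (\cite[Chapter~3]{BR}).
A real polynomial of degree $n$ is \textit{$\gamma$-positive} if it equals
$\sum_{i=0}^{\lfloor n/2\rfloor}\gamma_i\,x^i(1+x)^{n-2i}$ with all $\gamma_i\ge0$.
Such a polynomial is automatically palindromic.

Since this notion refers to the degree, the last assertion of Theorem~\ref{main} requires the degree of $h^*(\Pc_\varepsilon^\pm,x)$.
It is supplied by the following standard consequence of Ehrhart--Macdonald reciprocity, which is not needed for \eqref{formula}.

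\begin{Proposition}[{\cite[Theorem~4.5]{BR}}]
\label{degree}
If a $d$-dimensional lattice polytope in $\RR^d$ has a lattice point in its interior, then its $h^*$-polynomial has degree $d$.
\end{Proposition}

For completeness, we also verify the well-known basic properties of $\Qc^\pm$.

\begin{Lemma}
\label{basic}
If $\Qc$ is a $d$-dimensional anti-blocking lattice polytope, then $\Qc^\pm$ is a $d$-dimensional lattice polytope and $\deg h^*(\Qc^\pm,x)=d$.
\end{Lemma}

\begin{proof}
We have $\yb\in\Qc^\pm$ if and only if $(|y_1|,\dots,|y_d|)\in\Qc$.
As $\Qc$ is convex and anti-blocking, the triangle inequality shows that $\Qc^\pm$ is convex.
So it is the convex hull of the vertices of the lattice polytopes $\varepsilon\Qc$.
Being convex, $d$-dimensional and symmetric about the origin, it has the origin in its interior, and Proposition~\ref{degree} applies.
\end{proof}

\section{$h^*$-polynomials by double counting}
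\label{sec:proof}

In this section, $\Pc$ and $\Pc_\varepsilon$ are as in Theorem~\ref{main}.

\begin{Proposition}
\label{count}
For every integer $m\ge1$,
\[
\sum_{\varepsilon\in E}L_{\Pc_\varepsilon^\pm}(m)=2^dL_\Pc(m).
\]
\end{Proposition}

\begin{proof}
Fix $\zb\in\ZZ^d$, and choose $\sigma\in E$ with $\sigma\zb\in\RR^d_{\ge0}$.
For each $\varepsilon\in E$,
\[
\zb\in m\Pc_\varepsilon^\pm
\iff
\varepsilon\sigma\zb\in m\Pc_\varepsilon^\pm
\iff
\varepsilon\sigma\zb\in m\Pc .
\]
The first equivalence holds because $\Pc_\varepsilon^\pm$ is invariant under $E$.
The second holds by \eqref{agree}, because $\varepsilon\sigma\zb/m\in\RR^d_\varepsilon$.
As $\varepsilon$ runs through $E$, so does $\delta=\varepsilon\sigma$.
Hence
\begin{equation}
\label{key}
|\{\varepsilon\in E:\zb\in m\Pc_\varepsilon^\pm\}|
=
|\{\delta\in E:\delta\zb\in m\Pc\}| .
\end{equation}
Now sum \eqref{key} over $\zb\in\ZZ^d$.
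On the left, each $\varepsilon$ contributes $L_{\Pc_\varepsilon^\pm}(m)$.
On the right, each $\delta$ contributes $L_\Pc(m)$, since $\zb\mapsto\delta\zb$ permutes $\ZZ^d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The polytopes $\Pc$ and $\Pc_\varepsilon^\pm$ all have dimension $d$, so substituting Proposition~\ref{count} into \eqref{def} gives \eqref{formula}.

Suppose that every $h^*(\Pc_\varepsilon^\pm,x)$ is $\gamma$-positive.
By Lemma~\ref{basic} they all have degree $d$, so each is a nonnegative combination of the same polynomials $x^i(1+x)^{d-2i}$, $0\le i\le\lfloor d/2\rfloor$.
Their mean $h^*(\Pc,x)$ is again such a combination.
It has degree $d$, because their leading coefficients are positive.
Thus it is $\gamma$-positive.
\end{proof}

We close with an illustration and a comment on the scope of the count.

\begin{Example}
Let $\Pc\subset\RR^2$ be the hexagon with vertices $\pm\eb_1$, $\pm\eb_2$, $\pm(\eb_1-\eb_2)$, where $\eb_1,\eb_2$ is the standard basis.
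For $\varepsilon=\pm(1,1)$, the polygon $\Pc_\varepsilon^\pm$ is the diamond $|y_1|+|y_2|\le1$, whose $h^*$-polynomial is $(1+x)^2$.
For $\varepsilon=\pm(1,-1)$, it is the square $[-1,1]^2$, whose $h^*$-polynomial is $(1+x)^2+4x$.
When $m=1$, both sides of \eqref{key} equal $4$ at the five lattice points of the diamond, and equal $2$ at the four corners of the square.
Summing gives $4L_\Pc(1)=28$, in agreement with the seven lattice points of $\Pc$.
Formula \eqref{formula} gives $h^*(\Pc,x)=(1+x)^2+2x$.
\end{Example}

\begin{Remark}
The proof of \eqref{key} uses neither convexity nor integrality of vertices.
Let $X$ and $X_\varepsilon$ $(\varepsilon\in E)$ be bounded subsets of $\RR^d$ such that each $X_\varepsilon$ is invariant under $E$ and agrees with $X$ on $\RR^d_\varepsilon$.
Then \eqref{key} holds with $X$ and $X_\varepsilon$ in place of $m\Pc$ and $m\Pc_\varepsilon^\pm$.
Multiplying it by an $E$-invariant weight $w\colon\ZZ^d\to\RR$ before summing, we get
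\[
\sum_{\zb\in X\cap\ZZ^d}w(\zb)
=\frac1{2^d}\sum_{\varepsilon\in E}\ \sum_{\zb\in X_\varepsilon\cap\ZZ^d}w(\zb).
\]
In particular, Proposition~\ref{count} remains true for polytopes with arbitrary real vertices and for all real $m>0$.
\end{Remark}

\end{document}
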